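\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fR}{\mathfrak{R}}

\begin{document}
\title{Existence and Non-existence of Magnetic Stars for All Adiabatic Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Federbush, Luo and Smoller obtained magnetic stars for $\gamma>2$ by minimizing an energy among densities confined to a cylinder. We find the exact range of their theorem, and then remove the cylinder for every $\gamma>1$. Fix the mass and let $\gamma\neq4/3$. For weak magnetic coupling an unconfined star exists if and only if $\gamma\ge6/5$, and for strong coupling if and only if $\gamma<4/3$. For $\gamma=4/3$ the mass must exceed the Chandrasekhar mass, and it can be arbitrarily large. For every $\gamma>1$ there are stars made of any number of tori. If an arbitrarily weak uniform field at infinity is admitted, equilibria exist for all values of the parameters.
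\end{abstract}
\maketitle

\section{Introduction}
This paper concerns axi-symmetric solutions, with given total mass $M$, of the equations for a self-gravitating conducting gas at rest:
\begin{equation}\label{MHD}
\begin{cases}
\nabla p(\rho)=-\rho\nabla\Phi+\frac1{4\pi}(\nabla\times\BB)\times\BB,\\
\nabla\cdot\BB=0,\\
\Delta\Phi=4\pi\rho.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the magnetic field $\BB$ and the gravitational potential $\Phi$. The pressure is $p(\rho)=\rho^\gamma$ with $\gamma>1$. Following Federbush, Luo and Smoller \cite{FLS}, we take a poloidal field with
\begin{equation}\label{ansatz}
\nabla\times\BB=-4\pi\beta\,r\rho\,\mathbf e_\theta .
\end{equation}
Here $(r,\theta,z)$ are cylindrical coordinates, and we call the constant $\beta\ne0$ the coupling.

For non-magnetic stars we refer to \cite{AB,Ch,LY}. The magnetic virial theorem is due to Chandrasekhar and Fermi \cite{CF}, and strongly magnetized polytropes have been computed numerically, for instance in \cite{TE}. The closest rigorous results are the following two. The main theorem of \cite{FLS} gives, for $\gamma>2$, a minimizer of an energy among densities supported in a fixed cylinder. Its appendix treats $\gamma=2$ for small $\beta$, and $\gamma>8/5$ in a fixed ball. Jang, Strauss and Wu \cite{JSW} use the implicit function theorem to construct unconfined, nearly spherical stars for $6/5<\gamma<2$, $\gamma\ne4/3$ and small $\beta$. They also allow slow rotation and more general currents, which we do not consider.

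We first show that the theorem of \cite{FLS} holds for all $\gamma>4/3$, for an interval of masses at $\gamma=4/3$, and in no other case. However, a minimizer may rest on the wall of the cylinder, and then it does not solve \eqref{MHD} in $\RR^3$. We show that this always happens for large $|\beta|$ in the range of \cite{FLS}. Our main theorem therefore has no wall. It decides, for every $\gamma\neq4/3$, whether stars exist for weak coupling and for strong coupling, and it finds the sharp lower bound on the mass for $\gamma=4/3$. After scaling, the problem has a single parameter $\eps\in(0,\infty)$. For each $\gamma$ a compact range of intermediate values of $\eps$ is left undecided; see Remark \ref{open}.

In \S2 we reduce \eqref{MHD} to an integral equation. The theorems are stated in \S3. The confined problem is solved in \S4, and the unconfined stars are constructed in \S5. Appendix A treats the exponent $\gamma=6/5$, and Appendix B contains the non-existence proofs.

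Three ingredients are used. A pointwise comparison of the magnetic and gravitational kernels settles the confined problem. A degree argument produces tori in which the magnetic hoop force balances gravity. Finally, every magnetic star is oblate, and this turns virial identities into non-existence theorems. Thin self-gravitating rings are classical; see \cite{Os} for formal expansions of rotating polytropic ones. Our construction borrows from the theory of thin vortex rings \cite{Fr}, where the spacing between rings that we use is also familiar \cite{DPMW}.

\section{Formulation of the Problem}
Put $n=1/(\gamma-1)$ and $i(\rho)=(n+1)\rho^{1/n}$, so that $\nabla p=\rho\nabla i(\rho)$. Write $x'=(x_1,x_2)$, and for axi-symmetric $\rho$ define
\[
U\rho(x)=\int\frac{\rho(y)}{|x-y|}\,dy,\qquad V\rho(x)=\int\frac{x'\cdot y'}{|x-y|}\rho(y)\,dy .
\]
The field $\mathbf A=|x|^{-1}*(r\rho\,\mathbf e_\theta)=r^{-1}(V\rho)\mathbf e_\theta$ is divergence free. So the divergence free solution of \eqref{ansatz} that vanishes at infinity is $\BB=-\beta\nabla\times\mathbf A$. Its flux function, in the notation of \cite{FLS}, is $\psi=\beta V\rho$, and the Lorentz force is $\beta\rho\nabla\psi$. With $\Phi=-U\rho$, system \eqref{MHD} becomes
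\begin{equation}\label{force}
\nabla p(\rho)=\rho\nabla H,\qquad H=U\rho+\beta^2V\rho .
\end{equation}

A \emph{magnetic star} of mass $M$ is a continuous, compactly supported, axi-symmetric $\rho\ge0$ with $\int\rho=M$ such that
\begin{equation}\label{star}
i(\rho)-H\ \text{ is locally constant on }\{\rho>0\}.
\end{equation}
Then $i(\rho)$ is Lipschitz, $H\in C^2$, $p(\rho)\in C^1$, and \eqref{MHD} holds classically in all of $\RR^3$. In the stars we construct, the constant is the same on all components, as in \cite{FLS}. The non-existence results do not assume this.

Let $\bar r,\bar z$ be the cylindrical coordinates of $y$, let $w^2=r^2+\bar r^2-2r\bar r\cos\theta+(z-\bar z)^2$, and let $\langle\cdot\rangle$ be the mean over $\theta$. On axi-symmetric functions, $U$ and $V$ have the kernels
\begin{equation}\label{kernels}
k_U=\langle w^{-1}\rangle,\qquad k_V=r\bar r\langle w^{-1}\cos\theta\rangle=(r\bar r)^2\langle w^{-3}\sin^2\theta\rangle,
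\end{equation}
where we integrated by parts in $\theta$. Both decrease with $|z-\bar z|$. The last formula also says that $\chi=r^{-2}V\rho$ is the Newtonian potential of $\rho$ in $\RR^5$, so that $-\Delta_5\chi=4\pi\rho$. This is the device introduced for this problem in \cite{FLS}. Since $w\ge\max(r,\bar r)|\sin\theta|$,
\begin{equation}\label{compare}
0\le k_V\le\min(r,\bar r)^2\,k_U .
\end{equation}
Let $s^2=(r-\bar r)^2+(z-\bar z)^2$. For $r,\bar r>0$, the classical expansions of the complete elliptic integrals give
\begin{equation}\label{log}
k_U=\frac{1}{\pi\sqrt{r\bar r}}\log\frac1s+(C^1\text{ function}),\qquad
k_V=\frac{\sqrt{r\bar r}}{\pi}\log\frac1s+(C^1\text{ function}).
\end{equation}
As $k_U=O(1/|x|)$ at infinity, scaling yields
\begin{equation}\label{Lq}
\|k_U(\cdot,y)\|_{L^q(\RR^3)}=C_q\,\bar r^{\,3/q-1},\qquad 3<q<\infty .
\end{equation}

We use the quantities
\[
P=\int\rho^\gamma,\qquad D=\int\rho\,U\rho,\qquad Q=\int\rho\,V\rho=D(x_1\rho)+D(x_2\rho).
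\]
Note that $4\pi D=\int|\nabla U\rho|^2$ and $4\pi Q=\int|\nabla\mathbf A|^2$. The two kernels are homogeneous of degrees $-1$ and $1$. Hence multiplying \eqref{force} by $x$ and integrating gives the virial identity
\begin{equation}\label{virial}
D=6P+\beta^2Q .
\end{equation}

Finally, suppose that $\rho$ has mass $m$ and that $\kappa\,i(\rho)-U\rho-bV\rho$ is locally constant on $\{\rho>0\}$, where $\kappa,b>0$. Then $m^{-1}b^{-3/2}\rho(x/\sqrt b)$ has mass $1$ and satisfies the same condition with $(\kappa,b)$ replaced by $(\eps,1)$, where
\begin{equation}\label{scaling}
\eps=\kappa\,m^{\gamma-2}\,b^{(3\gamma-4)/2}.
\end{equation}
This change of variables is reversible. So the existence of a magnetic star depends only on $\gamma$ and on
\[
\eps=M^{\gamma-2}|\beta|^{3\gamma-4}.
\]

\section{Variational formulation and main results}
We begin by recalling what we need about non-magnetic stars; see \cite{AB,LY} for (a) and \cite{BCL} for (b).

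\begin{thm}\label{known}
(a) If $\gamma>4/3$, then $\tilde F=nP-\frac12D$ has a minimizer $\hat\rho$ among the densities of mass $M$. It is radial and continuous, its support is a ball of radius $R_M$, and there $i(\hat\rho)=U\hat\rho-M/R_M$.

(b) If $\gamma=4/3$, all Lane--Emden stars have the same mass $M_c$, the Chandrasekhar mass. They give equality in the inequality
\begin{equation}\label{HLS}
D(\rho)\le6\Big(\frac1{M_c}\int\rho\Big)^{2/3}\int\rho^{4/3},\qquad0\le\rho\in L^1\cap L^{4/3}.
\end{equation}
\end{thm}

In case (a) we have $n<3$. The equation for $\hat\rho$ and \eqref{virial} with $\beta=0$ give
\begin{equation}\label{hatD}
D(\hat\rho)=\frac{6M^2}{(5-n)R_M},\qquad \tilde F(\hat\rho)=\frac{n-3}{6}D(\hat\rho)<0 .
\end{equation}

Let $W_M^*$ be the set of axi-symmetric $\rho\ge0$ in $L^1\cap L^\gamma$ that have mass $M$ and vanish for $r\ge\fR$. As in \cite{FLS}, we assume $\fR\ge R_M$ when $\gamma>4/3$. Otherwise $\fR>0$ is arbitrary. The functional of \cite{FLS} is
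\[
F=nP-\tfrac12(D+\beta^2Q).
\]
For $\gamma=4/3$ define $M_*$ by $6M_*^{-2/3}=\sup_{W_1^*}(D+\beta^2Q)/P$. Then
\[
(1+\beta^2\fR^2)^{-3/2}M_c\le M_*<M_c .
\]
The first inequality follows from \eqref{compare} and \eqref{HLS}. The second follows by testing with a multiple of a small Lane--Emden star, for which $Q>0$.

The three statements below are the conclusions of \cite[Theorem 3.3]{FLS}.

\begin{thm}\label{confined}
Consider the following statements.
\begin{enumerate}
\item $\inf_{W_M^*}F<0$, and $F\ge C_1P-C_2$ on $W_M^*$ for some $C_1,C_2>0$.
\item Every minimizing sequence has a subsequence which, after vertical shifts, is tight and converges weakly in $L^\gamma$ to some $\tilde\rho\in W_M^*$.
\item This limit minimizes $F$ in $W_M^*$.
\end{enumerate}
All three hold if $\gamma>4/3$, or if $\gamma=4/3$ and $M_*<M<M_c$. In every other case (1) is false.
\end{thm}

Without the cylinder there is never a minimizer, since $F(t^3\rho(tx))\to-\infty$ as $t\to0$. The next theorem, which is our main result, describes the unconfined problem.

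\begin{thm}\label{main}
Let $\gamma>1$, $M>0$ and $\beta\ne0$.
\begin{enumerate}
\item Let $\gamma\ne4/3$. There is $\beta_0(\gamma,M)>0$ such that, for $|\beta|\le\beta_0$, a magnetic star of mass $M$ exists if and only if $\gamma\ge6/5$.
\item Let $\gamma\ne4/3$. There is $\beta_1(\gamma,M)$ such that, for $|\beta|\ge\beta_1$, a magnetic star of mass $M$ exists if and only if $\gamma<4/3$. For $\gamma>4/3$ one may take $\beta_1=30/R_M$.
\item Let $\gamma=4/3$. There is no magnetic star with $M\le M_c$. There are absolute constants $M_1,M_2>M_c$ such that one exists if $M_c<M<M_1$ or $M>M_2$.
\item For each $N\ge1$ there is $\eps_N(\gamma)>0$ such that, if $M^{\gamma-2}|\beta|^{3\gamma-4}<\eps_N$, some magnetic star of mass $M$ is supported on exactly $N$ disjoint solid tori.
\item For all $\gamma,M,\beta$ and every sufficiently small $B_\infty$ with $\beta B_\infty>0$, the system \eqref{MHD}, \eqref{ansatz} has a classical solution in $\RR^3$ with compactly supported density of mass $M$ and with $\BB\to B_\infty\mathbf e_3$ at infinity.
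\end{enumerate}
\end{thm}

The case $6/5<\gamma<2$ of (1) is contained in \cite{JSW}. By (4), the number of distinct stars of mass $M$ tends to infinity as $\beta\to0$ if $\gamma>4/3$, and as $|\beta|\to\infty$ if $\gamma<4/3$. By (1)--(3), statement (5) is false for $B_\infty=0$.

\begin{rem}
Let $\gamma>2$. A minimizer in $W_M^*$ satisfies $i(\tilde\rho)=(H+\lambda)_+$ for $r<\fR$, with a constant $\lambda$. In the cylinder $H\ge c/(1+|z|)$, and $H\to0$ at infinity. Since $n<1$ and the mass is finite, $\lambda<0$, so the support is bounded. If $\tilde\rho$ were continuous in $\RR^3$, it would be a magnetic star. Hence for $|\beta|\ge30/R_M$ every minimizer jumps at $r=\fR$, however large $\fR$ is. The continuity asserted in \cite[Theorem 3.2]{FLS} must therefore be understood inside the cylinder.
\end{rem}

\begin{rem}\label{open}
We do not decide existence for $\beta_0<|\beta|<\beta_1$, or for $M_1\le M\le M_2$. It is natural to expect existence for all $\beta$ when $6/5\le\gamma<4/3$, and for all $M>M_c$ when $\gamma=4/3$. We have not proved this.
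\end{rem}

\section{Proof of Theorem \ref{confined}}

\begin{lem}
Statement (1) holds exactly in the stated cases.
\end{lem}
\begin{proof}
Let $\gamma>4/3$. By \eqref{compare}, \eqref{HLS} and H\"older's inequality,
\[
D+\beta^2Q\le(1+\beta^2\fR^2)D\le CP^{n/3}.
\]
Since $n<3$, the lower bound follows. Also $F(\hat\rho)\le\tilde F(\hat\rho)<0$.

Let $\gamma=4/3$. By the definition of $M_*$, the infimum is negative if and only if $M>M_*$. For $a>0$, \eqref{compare} and \eqref{Lq} with $q=4$ give
\[
Q\le a^2D+\fR^2D(\rho1_{r>a})\le a^2D+C_aP^{3/4}.
\]
Hence
\[
F\ge3\big[1-(1+\beta^2a^2)(M/M_c)^{2/3}\big]P-C_aP^{3/4}.
\]
If $M<M_c$, a small $a$ gives the lower bound. If $M\ge M_c$, multiples of concentrating Lane--Emden stars have $F\le0$ and $P\to\infty$, so the bound fails.

If $\gamma<4/3$, then $F(t^3\rho(tx))\le nt^{3\gamma-3}P-tD/2\to-\infty$ as $t\to\infty$.
\end{proof}

\begin{lem}
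Statement (1) implies (2) and (3).
\end{lem}
\begin{proof}
We follow the concentration-compactness scheme \cite{Li}, using a stretching that preserves the cylinder. Let $e=\inf_{W_M^*}F<0$. For $\tau>1$ put $\sigma_\tau(x)=\sigma(x',z/\tau)$. For $\sigma\ne0$, Plancherel's theorem gives
\[
D(\sigma_\tau)=c\,\tau\int\frac{|\hat\sigma(\xi)|^2}{|\xi'|^2+\xi_3^2/\tau^2}\,d\xi>\tau D(\sigma).
\]
The same holds for $Q$, so $F(\sigma_\tau)<\tau F(\sigma)$. Therefore
\begin{equation}\label{subadd}
F(\sigma)>\frac mM\,e\qquad\text{for }\sigma\in W_m^*,\quad0<m<M .
\end{equation}

A minimizing sequence $\rho^k$ is bounded in $L^1\cap L^\gamma$, and $D(\rho^k)\ge c>0$ for large $k$ because $e<0$. Cut the cylinder into slabs $S_j$ of height $K$. By the Cauchy--Schwarz inequality for $D$ and by \eqref{HLS},
\[
D(\rho^k)\le3\sum_jD(\rho^k1_{S_j})+\frac{M^2}K\le C\sup_j\Big(\int_{S_j}\rho^k\Big)^{2/3}+\frac{M^2}K .
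\]
Fix $K$ large. Then some slab carries a mass bounded below. After shifts, a subsequence converges weakly in $L^\gamma$ and in $L^{4/3}$ to some $\tilde\rho$ of mass $m\in(0,M]$.

Let $\sigma^k$ and $\sigma$ be the restrictions of $\rho^k$ and $\tilde\rho$ to $|z|<T$, and let $E$ be the bilinear form of $D+\beta^2Q$. Then
\[
F(\rho^k)=F(\sigma^k)+F(\rho^k-\sigma^k)-E(\sigma^k,\rho^k-\sigma^k).
\]
By Rellich's theorem and the bound $C/|x|$ at infinity, $U\sigma^k\to U\sigma$ in $L^4(\RR^3)$. The same is true for $x_1\sigma^k$ and $x_2\sigma^k$. Using the convexity of $P$ and \eqref{subadd}, we obtain
\[
e\ge F(\sigma)+\Big(1-\frac1M\int\sigma\Big)e-E(\sigma,\tilde\rho-\sigma).
\]
Letting $T\to\infty$ gives $F(\tilde\rho)\le(m/M)e$. By \eqref{subadd}, $m=M$. So the sequence is tight and $F(\tilde\rho)=e$.
\end{proof}

\section{Proof of Theorem \ref{main}}
For $\gamma=4/3$, \eqref{virial} gives $D>6P$, and so $M>M_c$ by \eqref{HLS}. The other non-existence statements are Theorems \ref{strong} and \ref{weak} of Appendix B. In view of \eqref{scaling}, the existence statements follow from Lemmas \ref{balls}, \ref{tori} and \ref{ambient} below and from Theorem \ref{plummer} of Appendix A.

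We use the following standard consequence of the Leray--Schauder index and continuation theorems \cite{LS}.

\begin{lem}\label{degree}
Let $\cT_t$, $t\ge0$, be continuous compact maps from a ball about $u_0$ in a Banach space into that space, with $\cT_t\to\cT_0$ uniformly as $t\to0$. Suppose that $\cT_0u_0=u_0$, that $\cT_0$ is Fr\'echet differentiable at $u_0$, and that $I-\cT_0'(u_0)$ is injective. Then for small $t$ the map $\cT_t$ has fixed points near $u_0$, and they tend to $u_0$ as $t\to0$. If $t\mapsto\cT_t$ is continuous in the uniform norm, then for each small $t_0>0$ a connected set of such pairs $(t,u)$ with $t\le t_0$ joins $(0,u_0)$ to $\{t=t_0\}$.
\end{lem}

Let $d=2$, or let $d=3$ and $n<5$. Let $f$ be a radial solution of
\[
-\Delta f=f_+^n\ \text{ in }\RR^d,\qquad f(0)>0 .
\]
Then $f'<0$ away from the origin, and $f$ vanishes at some radius $\varrho_0$. For $d=3$ see \cite{Ch}. For $d=2$ this holds because $-\varrho f'(\varrho)$ is positive and nondecreasing. The functions $tf(t^{(n-1)/2}y)$, $t>0$, are also solutions. Put
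\[
q=nf^{n-1}1_{f>0},\qquad Z=f+\tfrac{n-1}2\,y\cdot\nabla f,\qquad\Omega=\{|y|\le2\varrho_0\}.
\]
For $g\in C(\Omega)$ let $\Gamma g=G_d*(g_+^n1_\Omega)$, where $G_d$ is the fundamental solution of $-\Delta$.

\begin{lem}\label{nondeg}
(a) The maps $g\mapsto g_+^n\in L^1(\Omega)$ and $g\mapsto\Gamma g\in C(\Omega)$ are differentiable at $f$, with derivatives $h\mapsto qh$ and $h\mapsto G_d*(qh)$.

(b) Every bounded continuous solution of $-\Delta h=qh$ in $\RR^d$ is a linear combination of $Z,\partial_1f,\dots,\partial_df$.
\end{lem}
\begin{proof}
(a) Let $\phi(t)=t_+^n$. If $\|h\|_\infty=\eta$, then
\[
|\phi(f+h)-\phi(f)-qh|\le\eta\,\omega_\eta,\qquad\omega_\eta=\frac1\eta\int_{-\eta}^\eta|\phi'(f+t)-\phi'(f)|\,dt .
\]
As $\eta\to0$, the radial function $\omega_\eta$ tends to $0$ uniformly away from $|y|=\varrho_0$. Near that sphere it tends to $0$ in $L^1$, because $f'(\varrho_0)\ne0$ and $\phi'\in L^1_{\rm loc}$. By Newton's theorem for radial densities, $|G_d|*(\omega_\eta1_\Omega)\to0$ uniformly on $\Omega$.

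(b) Expand $h$ in spherical harmonics. In each degree $\ell$, the solutions regular at the origin form a line. It is spanned by $Z$ for $\ell=0$ and by $f'$ for $\ell=1$. For $\ell\ge2$, the quotient $v=h_\ell/f'$ tends to $0$ at $0$ and at $\infty$, and
\[
(\varrho^{d-1}f'^2v')'=c_\ell\,\varrho^{d-3}f'^2v,\qquad c_\ell>0 .
\]
So $v$ has no positive maximum and no negative minimum, and $v=0$.
\end{proof}

\begin{lem}\label{balls}
A magnetic star exists for all small $\eps$ if $\gamma>4/3$, and for all large $\eps$ if $6/5<\gamma<4/3$. If $\gamma=4/3$, one exists for all $M$ in some interval $(M_c,M_1)$.
\end{lem}
\begin{proof}
Take $d=3$ and normalize $f(\infty)=-1$. On the axi-symmetric functions in $C(\Omega)$ that are even in $z$, let
\[
\cT_bg=\frac1{4\pi}(U+bV)(g_+^n1_\Omega)-1 .
\]
Then $\cT_0f=f$. If $h=\cT_0'(f)h$, then $h$ extends to a solution of $-\Delta h=qh$ that vanishes at infinity. By symmetry and Lemma \ref{nondeg}, $h=cZ$. Since $Z(\infty)=-1$, we get $h=0$.

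Lemma \ref{degree} gives a connected set of fixed points $(b,g)$ issuing from $(0,f)$, with $g<0$ on $\partial\Omega$. The density $\rho=g_+^n1_\Omega/4\pi$ satisfies $\kappa i(\rho)=U\rho+bV\rho-1$ on $\{\rho>0\}$, where $\kappa=(4\pi)^{1/n}/(n+1)$. On this connected set, \eqref{scaling} defines a continuous function $\eps$ with values in $[0,\infty]$. At $(0,f)$ it equals $0$, $\infty$ and $M_c^{-2/3}$ in the three cases respectively. For $b>0$ it lies in $(0,\infty)$, and it is less than $M_c^{-2/3}$ if $\gamma=4/3$. Its range is an interval, and the lemma follows.
\end{proof}

\begin{lem}\label{tori}
Statement (4) of Theorem \ref{main} holds.
\end{lem}
\begin{proof}
We seek $\rho$ of mass $1$ such that $\eps\,i(\rho)-H$ is constant on $\{\rho>0\}$, where $H=U\rho+V\rho$. By \eqref{log}, the kernel of $U+V$ is $k=a\log(1/s)+(C^1\text{ function})$, where $a=\pi^{-1}(\sqrt{r\bar r}+1/\sqrt{r\bar r})$. Thus $a(1,1)=2/\pi$ and
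\begin{equation}\label{ar}
\partial_ra=\frac{(r-1)+(\bar r-1)}{2\pi}+O(|r-1|^2+|\bar r-1|^2).
\end{equation}

\emph{Step 1: the equations.} Take $d=2$ and scale $f$ so that $\frac14\int f_+^n=1/N$. Define $\delta$ and $L$ by
\[
8\pi\delta^2=((n+1)\eps)^n,\qquad L=\log(1/\delta).
\]
The unknowns are functions $g_1,\dots,g_N\in C(\Omega)$, even in $y_2$, and real numbers $\xi_1<\dots<\xi_N$, $\tau_1,\dots,\tau_N$ and $\nu$. In the $(r,z)$ half-plane let $c_j=(1+\xi_j/\sqrt L,\,0)$, and put
\[
\rho(c_j+\delta y)=\frac{g_j(y)_+^n}{8\pi\delta^2}\quad(y\in\Omega),\qquad\rho=0\text{ elsewhere}.
\]
On the $j$-th disc we have $\eps\,i(\rho)=(g_j)_+$, and the mass element is $d\sigma_j=\frac14r(g_j)_+^n\,dy$. Let $m_j=\int d\sigma_j$ and $H_j(y)=H(c_j+\delta y)$. Consider the system
\begin{gather}
g_j(y)=g_j(0)+H_j(y)-H_j(0)+\tau_jy_1,\label{e1}\\
\frac{H_j(0)-g_j(0)}L-\nu=0,\label{e2}\\
\sum_lm_l-1=0,\qquad\int y_1(g_j)_+^n\,dy=0,\label{e3}\\
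\frac1{\sqrt L}\int\partial_rH\,\frac{d\sigma_j}r=0.\label{e4}
\end{gather}
Suppose it has a solution with every $g_j<0$ on $\partial\Omega$. Then $g_j\in C^1$, and by \eqref{e1} and \eqref{e4},
\[
0=\int(g_j)_+^n\,\partial_1g_j\,dy=\tau_j\int(g_j)_+^n\,dy .
\]
For $g_j$ near $f$ this gives $\tau_j=0$. Then $g_j=H_j-L\nu$, so $\rho$ is the required star.

The system is a fixed point equation for a compact map $\cT_\eps$. The new $g_j$ is the right side of \eqref{e1} plus the left side of \eqref{e2}; evaluating at $y=0$ separates the two equations again. The new $\nu,\tau_j,\xi_j$ are the old ones plus the left sides in \eqref{e3} and \eqref{e4}.

\emph{Step 2: the limit $\eps\to0$.} The following estimates are uniform when the unknowns are bounded and the $\xi_j$ stay apart. We have $m_j\to\frac14\int(g_j)_+^n$. Within one disc, $\log(1/s)=L-\log|y-\bar y|$. Between different discs, $s$ is comparable to $L^{-1/2}$. Hence
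\begin{equation}\label{Hlim}
H_j-H_j(0)\to\Gamma g_j-\Gamma g_j(0)\ \text{ in }C^1(\Omega),\qquad\frac{H_j(0)}L-\frac2\pi m_j\to0 .
\end{equation}
The integral in \eqref{e4} equals $\sum_l\iint r^{-1}\partial_rk\,d\sigma_j\,d\sigma_l$, where
\[
\partial_rk=\partial_ra\,\log\frac1s-a\,\frac{r-\bar r}{s^2}+O(1).
\]
For $l=j$, the first term contributes $\pi^{-1}\sqrt L\,\xi_jm_j^2+O(1)$, by \eqref{ar}. The second contributes $O(1)$, because symmetrizing in the two points turns the integrand into $a(r-\bar r)^2/(2r\bar rs^2)$. For $l\ne j$ the contribution is $-2\pi^{-1}\sqrt L\,m_jm_l/(\xi_j-\xi_l)+O(1)$.

So $\cT_\eps$ converges uniformly to a map $\cT_0$. With $m_j=\frac14\int(g_j)_+^n$, the limit system consists of \eqref{e3} and
\begin{gather}
g_j=g_j(0)+\Gamma g_j-\Gamma g_j(0)+\tau_jy_1,\qquad\frac2\pi m_j=\nu,\label{l1}\\
\frac{m_j}\pi\Big(m_j\xi_j-2\sum_{l\ne j}\frac{m_l}{\xi_j-\xi_l}\Big)=0.\label{l2}
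\end{gather}
It is solved by $g_j=f$, $\tau_j=0$, $\nu=2/(\pi N)$ and $\xi=\xi^*$. Here $\xi^*$ is the minimum point, on $\xi_1<\dots<\xi_N$, of
\[
\frac12\sum_j\xi_j^2-2\sum_{j<l}\log(\xi_l-\xi_j).
\]
This function tends to $+\infty$ at the boundary and at infinity, and its Hessian is positive definite. (By a theorem of Stieltjes, the $\xi_j^*/\sqrt2$ are the zeros of the $N$-th Hermite polynomial.)

\emph{Step 3: nondegeneracy.} By Lemma \ref{nondeg}(a), $\cT_0$ is differentiable at this point. Let $(h_j,\dot\tau_j,\dot\nu,\dot\xi)$ solve the linearized system. The equations for the masses give $\dot\nu=0$ and $\int qh_j=0$. Next,
\[
h_j=\text{const}+G_2*(qh_j)+\dot\tau_jy_1 .
\]
Multiply by $q\partial_1f=\partial_1(f_+^n)$, integrate, and use $G_2*(q\partial_1f)=\partial_1f$. This gives $\dot\tau_j=0$. Since $\int qh_j=0$, the function $h_j$ extends to a bounded solution of $-\Delta h=qh$ in $\RR^2$. As $Z$ is unbounded and $h_j$ is even in $y_2$, Lemma \ref{nondeg}(b) gives $h_j=c\,\partial_1f$. By \eqref{e3}, $0=\int y_1qh_j=-c\int f_+^n$, so $h_j=0$. Finally \eqref{l2} gives $\dot\xi=0$.

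Lemma \ref{degree} now solves \eqref{e1}--\eqref{e4} for all small $\eps$. By \eqref{e1} and \eqref{Hlim}, $g_j\to f$ in $C^1$. Hence each set $\{g_j>0\}$ is a $C^1$ perturbation of a disc, and the star consists of $N$ solid tori.
\end{proof}

\begin{lem}\label{ambient}
Statement (5) of Theorem \ref{main} holds.
\end{lem}
\begin{proof}
Adding $B_\infty\mathbf e_3$ to $\BB$ preserves \eqref{ansatz} and adds $-\frac12\beta B_\infty r^2$ to $H$. Write the density as $MR^{-3}\rho(x/R)$, and divide the equation by $M(1+\beta^2R^2)/(2R)$. We must find $\rho$ of mass $1$ with $\eps\,i(\rho)-H$ constant on $\{\rho>0\}$, where now
\[
H=(1-\alpha)U\rho+(1+\alpha)V\rho-\tfrac12\omega r^2,
\]
\[
\alpha=\frac{\beta^2R^2-1}{\beta^2R^2+1},\qquad\eps=\frac{2M^{\gamma-2}R^{4-3\gamma}}{1+\beta^2R^2},\qquad\omega=\frac{2\beta B_\infty R^3}{M(1+\beta^2R^2)}.
\]
As $R\to\infty$ we have $\alpha\to1$, $\eps\to0$ and $L=O(\log R)$, for every $\gamma>1$. The new kernel has $a(1,1)=2/\pi$ and $\partial_ra(1,1)=\alpha/\pi$.

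Repeat the preceding proof with $N=1$ and $c_1=(1,0)$. Take $\xi=\omega/L$ as the unknown in place of $\xi_1$, and replace $1/\sqrt L$ by $1/L$ in \eqref{e4}. The term $\frac12\omega r^2$ changes \eqref{e1} only by $O(\delta L)$. The limits of \eqref{e2} and \eqref{e4} become
\[
\frac2\pi m_1-\frac\xi2=\nu,\qquad m_1\Big(\frac{m_1}\pi-\xi\Big)=0 .
\]
Together with $m_1=1$ they determine $\xi=1/\pi$ and $\nu$ nondegenerately, and the argument for $h_1$ and $\dot\tau_1$ is unchanged.

Lemma \ref{degree}, with $t=1/R$, gives a connected set of solutions. On it,
\[
\beta B_\infty=\frac{M(1+\beta^2R^2)L\xi}{2R^3}
\]
is continuous, is positive for $t>0$, and vanishes at $t=0$. So it takes every small positive value.
\end{proof}

\section{Appendix}
\subsection*{Appendix A: The Case $\gamma=6/5$}
Here the non-magnetic star has infinite radius, and the linearized problem is degenerate. The magnetic term plays the role of the lower order perturbation in \cite{BN}.

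\begin{thm}\label{plummer}
If $\gamma=6/5$, a magnetic star exists for all large $\eps$.
\end{thm}
\begin{proof}
Let $f=(1+|x|^2/3)^{-1/2}$ and $\rho_0=f^5/4\pi$, so that $U\rho_0=f$. Put $Z=f+2x\cdot\nabla f$, $m_0=\int\rho_0$ and $\nu_0=2Q(\rho_0)/m_0$. The last number is finite because $r\rho_0\in L^{6/5}$.

Let $X$ be the space of continuous axi-symmetric functions, even in $z$, with finite norm $\|h\|=\sup|h|/f$. By the Arzel\`a--Ascoli theorem, $U$ and $V$ map bounded sets of such functions with a fixed compact support to precompact subsets of $X$. The operator $Th=\frac5{4\pi}U(f^4h)$ is a norm limit of its truncations, so it is compact. The proof of Lemma \ref{nondeg}(b) applies with $q=5f^4$, because decaying solutions of degree $\ell$ are $O(|x|^{-\ell-1})$. Hence $\ker(I-T)=\RR Z$.

Fix a radial $\phi\in C_c^\infty$ with $\int f^4Z\phi\ne0$. Since $\int f^4Z(h-Th)=0$ for all $h$, the Fredholm alternative shows that
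\[
\Lambda(h,\tau)=h-Th-\tau\phi
\]
is an isomorphism from $\{h\in X:h(0)=0\}\times\RR$ onto $X$.

Given a small $b_0>0$, consider the closed convex set of triples $(h,\nu,b)$ with
\[
\|h\|\le\sqrt{b_0},\qquad\nu_0/2\le\nu\le2\nu_0,\qquad b_0/2\le b\le2b_0 .
\]
Put $\rho=(f+h-b\nu)_+^5/4\pi$, $m=\int\rho$ and $\mathcal R=U\rho+bV\rho-f-Th$. Then $\rho\le Cf^5$, $\rho$ vanishes for $|x|\ge C/b_0$, and
\[
|4\pi\rho-f^5-5f^4h|\le Cb_0f^4 .
\]
We have $U(f^4)\le Cf$. For radial $\sigma\ge0$, Newton's theorem in $\RR^5$ gives
\[
V\sigma(x)=\frac{r^2}3\int\frac{|y|^2\sigma(y)\,dy}{\max(|x|,|y|)^3}\le\frac1{3|x|}\int|y|^2\sigma .
\]
Apply this to $\sigma=f^51_{|x|<C/b_0}$ for $|x|\ge1$, and use \eqref{compare} for $|x|\le1$. We obtain $\|\mathcal R\|\le Cb_0\log(1/b_0)$. Also $m\to m_0$ and $Q(\rho)\to Q(\rho_0)$ uniformly as $b_0\to0$. Therefore the compact continuous map
\[
(h,\nu,b)\mapsto\big(h^+,\ 2Q(\rho)/m,\ b_0(m_0/m)^4\big),\qquad(h^+,\tau)=\Lambda^{-1}\mathcal R,
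\]
sends our set into itself. By Schauder's theorem it has a fixed point.

At this point $g=f+h$ equals $U\rho+bV\rho+\tau\phi$. The function $\Pi=(g-b\nu)_+^6/24\pi$ satisfies $6\Pi=\rho(g-b\nu)$ and $\nabla\Pi=\rho\nabla g$. Integrate the first relation, and integrate the second against $x$:
\[
6\int\Pi=D+bQ-b\nu m+\tau\int\rho\phi=D-bQ-2\tau\int\rho\,x\cdot\nabla\phi .
\]
Since $\nu m=2Q$, it follows that $\tau\int\rho(\phi+2x\cdot\nabla\phi)=0$. This integral tends to $-\frac5{4\pi}\int f^4Z\phi\ne0$, so $\tau=0$. Thus $\kappa i(\rho)=U\rho+bV\rho-b\nu$ on $\{\rho>0\}$, with $\kappa=(4\pi)^{1/5}/6$. By \eqref{scaling},
\[
\eps=\kappa(m^4b)^{-1/5}=\kappa(m_0^4b_0)^{-1/5},
\]
which takes every large value.
\end{proof}

\subsection*{Appendix B: Non-existence of Magnetic Stars}
The first step of the next proof is the classical chord argument of Lichtenstein and Wavre for rotating fluids \cite{Lich,Wa}.

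\begin{lem}\label{oblate}
After a vertical shift, every magnetic star is even in $z$. Moreover, on each sphere about the origin its density is nondecreasing from the poles to the equator.
\end{lem}
\begin{proof}
Call a \emph{chord} any maximal interval of a vertical line on which $\rho>t$, for some $t>0$. By \eqref{star}, $H$ has equal values at the two ends of a chord. Shift so that the supremum of the heights of the midpoints of all chords is $0$. A chord that contains a height $z>0$ then also contains $-z$. So $\rho(r,-z)\ge\rho(r,z)$ for $z>0$.

Suppose $\rho$ is not even. The kernels \eqref{kernels} decrease with $|z-\bar z|$, and $k_U$ does so strictly. Hence $H(r,-z)>H(r,z)$ for $z>0$. Also $H_z(r,0)<0$, by Hopf's lemma for the odd part of $U\rho$. Take chords whose midpoints tend to height $0$, and pass to a limit. We get either $H(r,-z)=H(r,z)$ with $z>0$ or, by Rolle's theorem, $H_z(r,0)=0$. Both are impossible. So $\rho$ is even. All chords are then centered at $z=0$, and $\rho$ is nonincreasing in $|z|$.

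Let $\Theta=z\partial_r-r\partial_z$, and let $\Sigma$ be the part of the support in $z\ge0$. On $\{\rho>0\}$ we have $\nabla\rho=\nabla H/i'(\rho)$, so it suffices to show that $\Theta H\ge0$ on $\Sigma$.

Let $\Psi$ denote either $U\rho$ in $\RR^3$ or $\chi=r^{-2}V\rho$ in $\RR^5$. Let $G$ be $4\pi$ times the Dirichlet Green function of $\{z>0\}$ in the same space. Then $G(x,y)\ge cz\bar z$ on bounded sets. By monotonicity $\rho_z\in L^1$, and
\[
\Psi_z=-\int_{\bar z>0}G\,|\rho_z|\,dy .
\]
As $H$ is $C^2$ and even, we have $cz\le-H_z\le Cz$ and $|\Theta H|\le Cz$ on $\Sigma$. In particular $|\Theta\rho|\le C|\rho_z|$ is integrable. Approximating $\rho$ by the Lipschitz functions $(\rho-t)_+$ shows that these are distributional derivatives.

Let $\lambda\ge0$ be the least number with $\Theta H\ge\lambda H_z$ on $\Sigma$. Then $\Theta\rho\ge-\lambda|\rho_z|$ for $z>0$. The rotation field $z\partial_1-x_1\partial_z$ commutes with $\Delta$, and it acts on axi-symmetric functions as $(x_1/r)\Theta$. Let $y^*$ be the reflection of $y$ in the plane $y_1=0$. At a point of $\Sigma$ with $x_1=r$,
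\begin{align*}
\Theta\Psi&=\int_{\bar z>0,\,y_1>0}\big[G(x,y)-G(x,y^*)\big]\frac{y_1}{\bar r}\,\Theta\rho\,dy\\
&\ge-\lambda\int_{\bar z>0,\,y_1>0}G(x,y)|\rho_z|\,dy\ \ge\ \lambda(\Psi_z+cz).
\end{align*}
Here we used that the bracket lies between $0$ and $G(x,y)$, and that the omitted half $y_1<0$ contributes at least $cz$. Now
\[
\Theta H=\Theta U\rho+\beta^2r^2\Theta\chi+2\beta^2rz\chi\ge\lambda(H_z+cz)\ge\lambda(1-c')H_z
\]
for some $c'\in(0,1)$. By minimality, $\lambda=0$.
\end{proof}

\begin{thm}\label{strong}
If $\gamma>4/3$ and $|\beta|R_M\ge30$, there is no magnetic star of mass $M$.
\end{thm}
\begin{proof}
Let $\rho$ be a star, centered as in Lemma \ref{oblate}. Put $m(t)=\int_{|x|<t}\rho$ and $J(t)=\int_{|x|<t}|x|^2\rho$. Gauss's law and the Cauchy--Schwarz inequality on spheres give
\begin{equation}\label{gauss}
D\ge\int_0^\infty m(t)^2t^{-2}dt\ge m(R)^2/R\qquad\text{for all }R>0 .
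\end{equation}
The form $D$ is positive, and spherical harmonics of different degrees are orthogonal for it. Keeping only degree one,
\[
D(\sigma)\ge\iint\frac{x\cdot y\ \sigma(x)\sigma(y)}{\max(|x|,|y|)^3}\,dx\,dy=3\int_0^\infty\Big|\int_{|x|<t}x\,\sigma\Big|^2t^{-4}dt .
\]
By Lemma \ref{oblate} and Chebyshev's integral inequality on each sphere, $\int_{|x|<t}x_1^2\rho\ge J(t)/3$, and likewise for $x_2$. Taking $\sigma=x_1\rho$ and $\sigma=x_2\rho$, we get $Q\ge\frac23\int_0^\infty J^2t^{-4}dt$. Therefore
\[
M-m(R)=\int_R^\infty t^{-2}dJ\le2\int_R^\infty Jt^{-3}dt\le(6Q/R)^{1/2}.
\]
With \eqref{gauss}, $M\le(DR)^{1/2}+(6Q/R)^{1/2}$. Optimizing in $R$ gives $M^4\le96DQ$. Since $\beta^2Q<D$ by \eqref{virial}, we obtain $|\beta|M^2<10D$.

On the other hand, \eqref{virial} gives $\tilde F(\hat\rho)\le\tilde F(\rho)\le\frac{n-3}6D$. As $n<3$, \eqref{hatD} yields $D\le D(\hat\rho)<3M^2/R_M$. Hence $|\beta|R_M<30$.
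\end{proof}

\begin{thm}\label{weak}
If $1<\gamma<6/5$, there is no magnetic star for large $\eps$.
\end{thm}
\begin{proof}
Suppose there are stars along a sequence $\eps\to\infty$. By \eqref{scaling} we may take $M=\beta=1$ and $p=\eps\rho^\gamma$, so that $D=6\eps P+Q$. Center them as in Lemma \ref{oblate}. Evaluating at the boundary of each component shows that $\eps\,i(\rho)\le H$. Thus $(n+1)\eps P\le D+Q$, and since $n>5$,
\begin{equation}\label{poho}
\frac QD\ge\frac{n-5}{n+7}>0 .
\end{equation}
We shall show that, on the contrary, $Q=o(D)$.

\emph{Step 1: the gravitational field concentrates at the origin.} Fix $a>0$ and let $\sigma=\rho1_{r>a/2}$. If $\sigma(y)\le\sigma(x)$, then $\sigma(x)\sigma(y)\le\sigma(x)^\gamma\sigma(y)^{2-\gamma}$. By symmetry, H\"older's inequality and \eqref{Lq} with $q=n$,
\[
D(\sigma)\le2P\sup_{r>a/2}\|k_U(x,\cdot)\|_{L^n}\le C_aD/\eps=o(D).
\]
Let $O$ be the rotation through a right angle about the $x_1$-axis. If $|x|>a$ and $r\le|x|/2$, then Lemma \ref{oblate} gives $\rho(x)\le\rho(Ox)=\sigma(Ox)$. So $\rho1_{|x|>a}\le\sigma+\sigma\circ O$, and $D(\rho1_{|x|>a})=o(D)$.

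The remaining mass satisfies $m(a)^2\le aD$, by \eqref{gauss}. Its field is at most $4m(a)/|x|^2$ for $|x|\ge2a$. Thus for $S\ge2a$,
\[
\int_{|x|>S}|\nabla U\rho|^2\le CaD/S+o(D).
\]
As $a$ is arbitrary, this integral is $o(D)$ for every $S>0$. With $\phi=\min(|x|,1)^{1/2}$, it follows that $\int\phi|\nabla U\rho|^2=o(D)$.

\emph{Step 2: so does the magnetic field.} Put $\mathcal S(v)=|v|^2I-2v\otimes v$. System \eqref{MHD} says that the tensor $8\pi pI+\mathcal S(\BB)-\mathcal S(\nabla U\rho)$ is divergence free. It is $O(|x|^{-4})$, so we may test it with $Y=\phi x$. Since $0\le x\cdot\nabla\phi\le\phi/2$, we have $\nabla\cdot Y\ge0$ and
\[
\tfrac12\phi|v|^2\le\mathcal S(v):\nabla Y\le\tfrac32\phi|v|^2 .
\]
Hence $\int\phi|\BB|^2\le3\int\phi|\nabla U\rho|^2=o(D)$.

\emph{Step 3.} Let $0\le\eta\le1$ be smooth and radial, with $\eta=0$ for $|x|\le a$ and $\eta=1$ for $|x|\ge2a$. Let $\mathbf A_\eta$ be the vector potential of $\eta\rho$. By \eqref{ansatz} and Hardy's inequality,
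\[
4\pi Q(\eta\rho)=-\int\BB\cdot\nabla\times(\eta\mathbf A_\eta)\le C\|\BB\|_{L^2(|x|>a)}\,Q(\eta\rho)^{1/2}.
\]
So $Q(\eta\rho)=o(D)$, by Step 2. By \eqref{compare}, $Q((1-\eta)\rho)\le4a^2D$. Therefore $Q\le8a^2D+o(D)$ for every $a>0$, which contradicts \eqref{poho}.
\end{proof}

\end{document}
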